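\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}

\title{Short proofs of left-orderability results for surgeries on $(-2,3,2s+1)$-pretzel knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Nie's theorem that surgery of slope at least $2s+3$ on the $(-2,3,2s+1)$-pretzel knot never has a left-orderable fundamental group. The proof uses only the Wirtinger presentation of a positive braid closure and the definition of a left ordering. The same braid gives an elementary proof of left-orderability for slopes near zero.
\end{abstract}

\section{Introduction}

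A left ordering of a group is a total ordering that is preserved by left multiplication. The reverse of a left ordering is again a left ordering. A group is called left-orderable if it is nontrivial and has a left ordering.

An L-space is a rational homology $3$-sphere $Y$ for which the rank of $\widehat{HF}(Y)$ takes its least possible value $|H_1(Y;\mathbb{Z})|$. Boyer, Gordon and Watson \cite{BGW} predicted that the two notions are complementary.

\begin{conj}\label{conj}
Let $Y$ be an irreducible rational homology $3$-sphere. Then $\pi_1(Y)$ is left-orderable exactly when $Y$ is not an L-space.
\end{conj}

Fix $s\ge 3$, and let $K_s$ be the $(-2,3,2s+1)$-pretzel knot. For coprime integers $p,q$ with $q>0$, write $G(p,q)$ for the fundamental group of the $\frac pq$-surgery on $K_s$. Since $K_s$ is an L-space knot of genus $s+2$, this surgery is an L-space exactly when $\frac pq\ge 2s+3$, by \cite{OS}.

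Jun \cite{Jun}, for $s=3$, and Nakae \cite{Nakae}, for all $s$, studied large surgeries on $K_s$ through actions on the real line. Clay and Watson \cite{CW} ruled out left orderings for large slopes by another method. In 2018, Nie \cite[Theorem 2]{Nie} reached the bound predicted by Conjecture \ref{conj}.

\begin{theorem}\label{main}
The group $G(p,q)$ is not left-orderable for any slope $\frac pq\ge 2s+3$.
\end{theorem}

Nie starts from Nakae's presentation of the knot group and turns a left ordering into an action on $\mathbb{R}$. He shows that a root of the meridian has no fixed point, and concludes by chains of inequalities between homeomorphisms. This method was extended to twisted torus knots \cite{Tran}, and then to $1$-bridge braids and $(1,1)$ L-space knots by means of Nie's property (D) \cite{Nie2,Nie3}.

In 2026, Clay, Lu and Staruch \cite{CLS} obtained a variant of one half of property (D) from positive diagrams with two long over-arcs. Their obstruction to left-orderability uses slope detection. It also requires a cofinality condition, which follows from the other, fixed point half of property (D).

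In Section \ref{sec-main}, we prove Theorem \ref{main} directly from a diagram. We need no action on $\mathbb{R}$, no root of the meridian, no slope detection and no previously computed presentation. The fixed point method is replaced by a comparison of two group elements (Lemma \ref{direction}), and the contradiction comes from deleting letters in the longitude.

Several ideas in this proof come from earlier work. The formula in Lemma \ref{word} is Nakae's, and we rederive it in a few lines. Its positivity plays the same role in Lemma \ref{direction} as in the fixed point arguments of \cite{Jun,Nakae,Nie}. Ito, Motegi and Teragaito \cite{IMT} studied surgeries by writing the longitude of a positive diagram as a product of meridians. Reading this product from two different over-arcs, as we do in the last step, is the idea of Clay, Lu and Staruch \cite[Section 3]{CLS}.

Nie also proved a companion result \cite[Theorem 4]{Nie} in the opposite direction.

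\begin{theorem}\label{companion}
There is an $\varepsilon>0$, depending on $s$, such that $G(p,q)$ is left-orderable whenever $\left|\frac pq\right|<\varepsilon$.
\end{theorem}

His proof applies a criterion of Culler and Dunfield \cite{CD}, after analysing the essential surfaces in the knot complement. Herald and Zhang \cite{HZ} removed the hypothesis on surfaces from that criterion; see also \cite{Tran}. Much larger ranges of slopes are now known by longer arguments \cite{Tran2,Zhao}.

In Section \ref{sec-companion}, we prove Theorem \ref{companion} without either criterion. We follow the plan of \cite{CD}, which is to deform an abelian representation, lift it and adjust it by a central character. The hard point is to show that the image of the longitude varies, and here this follows from the positivity of the diagram.

\section{The Proof of Theorem \ref{main}}\label{sec-main}

The knot $K_s$ is the closure of the positive braid $\sigma_1^3\sigma_2\sigma_1^{2s+1}\sigma_2$. The powers of $\sigma_1$ are the two odd twist regions of the pretzel diagram, and the two letters $\sigma_2$ form the remaining region.

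Label the arcs by the Wirtinger generators of the knot group $G$ (see \cite[Chapter 3]{BZ}). These are all conjugate. At a crossing $\sigma_i$, the labels $(g,h)$ in positions $i,i+1$ become $(h,h^{-1}gh)$, with $h$ on the over-arc. We name the labels at successive levels of the braid as follows, where $y_1=b$:
\begin{align*}
(y_{2s+1},a,b)&\xrightarrow{\sigma_1}(a,x,b)\xrightarrow{\sigma_1}(x,y_0,b)\xrightarrow{\sigma_1}(y_0,z,b)\xrightarrow{\sigma_2}(y_0,y_1,a)\\
&\xrightarrow{\sigma_1}(y_1,y_2,a)\xrightarrow{\sigma_1}\cdots\xrightarrow{\sigma_1}(y_{2s+1},y_{2s+2},a)\xrightarrow{\sigma_2}(y_{2s+1},a,b).
\end{align*}

Follow the knot from the arc $a$ to the arc $b$, and then on to $a$ again. The arcs we pass under on these two trips spell the words
$$U=x\,y_1y_3\cdots y_{2s+1}\,a,\qquad V=y_2y_4\cdots y_{2s}\,a\,y_0\,b.$$
Take $a$ as the meridian, and let $L$ be the preferred longitude that commutes with it. The diagram has writhe $2s+6$, so
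\begin{equation}\label{longitude}
aU=Ub,\qquad UV=a^{2s+6}L.
\end{equation}
The group $G(p,q)$ is the quotient of $G$ by the relation $a^pL^q=1$.

A crossing does not change the product of the three labels. Hence $l=y_jy_{j+1}$ does not depend on $j$, and comparing $(x,y_0,b)$ with $(y_0,y_1,a)$ gives $xl=la$.

\begin{lemma}\label{word}
The elements $a$ and $l$ generate $G$, and $a^{4s+7}L=l\,a\,l^s\,a\,l^s\,a\,l$.
\end{lemma}
\begin{proof}
The first claim follows from
\begin{equation}\label{generate}
x=lal^{-1},\qquad y_0=x^{-1}ax,\qquad y_{j+1}=y_j^{-1}l,\qquad z=y_1ay_1^{-1}.
\end{equation}
Since $y_jl=y_jy_{j+1}y_{j+2}=ly_{j+2}$, we have $y_j^ny_{j+1}=ly_{j+2}^{n-1}$. Applying this repeatedly gives
$$a^{s+1}U=x\,y_0^{s+1}y_1y_3\cdots y_{2s+1}\,a=xl^{s+1}a=lal^sa,\qquad b^sV=l^sal.$$
By \eqref{longitude}, the product of these two elements is $a^{2s+1}UV=a^{4s+7}L$.
\end{proof}

Suppose now that $G(p,q)$ is left-orderable, and fix a left ordering. From here on we work in $G(p,q)$. This group is nontrivial and is generated by conjugates of $a$, so $a\ne1$.

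\begin{lemma}\label{direction}
Either $ag>g$ for all $g\in G(p,q)$, or $ag<g$ for all $g\in G(p,q)$.
\end{lemma}
\begin{proof}
Left multiplication by $a$ moves each element up or down, and it moves $g$ and $ag$ in the same direction. As $a$ and $l$ generate the group, it suffices to show that it also moves $g$ and $lg$ in the same direction.

Suppose this fails for some $g$. Reversing the ordering if necessary, assume $g<lg$. For one choice of $h\in\{a,a^{-1}\}$ we have $hg>g$ and $hlg<lg$. Then $h^{-n}g\le h^ng<h^nlg\le lg$ for all $n\ge0$, that is,
\begin{equation}\label{trapped}
a^ng<lg\quad\text{for all }n\in\mathbb{Z}.
\end{equation}
The case $n=-1$ gives $g<alg$. So left multiplication by $l$ and by $al$ both send the ray $\{f: f\ge g\}$ into itself. By Lemma \ref{word},
$$a^{(4s+7)q-p}=(a^{4s+7}L)^q=\bigl(l\,(al)\,l^{s-1}(al)\,l^{s-1}(al)\bigr)^q.$$
This is a positive word in $l$ and $al$ that begins with $l$. Therefore $a^{(4s+7)q-p}g\ge lg$, contrary to \eqref{trapped}.
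\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{direction}, after reversing the ordering if necessary, we have $ag>g$ for all $g$. Each arc label $m$ is conjugate to $a$, so $fmg>fg$ for all $f$ and $g$. In other words, deleting a letter from a product of arc labels makes the product smaller.

The word $UV$ contains the letters $a,a,b$ in this order. Since $y_1=b$, the word $VU$ contains $b,b,a$ in this order. Hence
$$a^2b<UV,\qquad b^2a<VU.$$
On the other hand, \eqref{longitude} and the surgery relation give the first identity below, and conjugating it by $U$ gives the second:
$$(a^{-3}UV)^q=a^{(2s+3)q-p},\qquad (b^{-3}VU)^q=b^{(2s+3)q-p}.$$
If $\frac pq\ge 2s+3$, then both right-hand sides are at most $1$, so $UV\le a^3$ and $VU\le b^3$. Thus $a^2b<a^3$ and $b^2a<b^3$. Cancelling on the left gives $b<a$ and $a<b$, which is impossible.
\end{proof}

\section{The Proof of Theorem \ref{companion}}\label{sec-companion}

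\subsection{A path of representations}

We first recover Nakae's presentation
\begin{equation}\label{presentation}
G=\langle a,l\mid lal^sal=alal^{s-1}ala\rangle.
\end{equation}
Define the arc labels by \eqref{generate}. The relations at the second and fourth crossings, and those in the long twist region, then hold by definition. The relation at the third crossing follows from $xy_0b=la=y_0zb$. The last relation may be dropped, since any one Wirtinger relation follows from the others. This leaves $y_{2s+1}a=ax$. Substituting $y_{2s+1}=l^{-s}bl^s$ and $b=l(ala)^{-1}la$ gives \eqref{presentation}.

The group $\mathrm{SU}(1,1)$ consists of the matrices $\left(\begin{smallmatrix}\xi&\eta\\ \bar\eta&\bar\xi\end{smallmatrix}\right)$ with $|\xi|^2-|\eta|^2=1$. Write $R(\varphi)=\operatorname{diag}(e^{i\varphi},e^{-i\varphi})$, and for real $\theta,\psi,t$ put
$$A=\begin{pmatrix}\sqrt{1+t^2}\,e^{i\theta}&t\\ t&\sqrt{1+t^2}\,e^{-i\theta}\end{pmatrix},\qquad B=R(\psi).$$

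\begin{lemma}\label{path}
There are continuous functions $\theta(t),\psi(t)$ on an interval $[0,\delta]$ such that $a\mapsto A$, $l\mapsto B$ defines a homomorphism $\rho_t\colon G\to\mathrm{SU}(1,1)$. At $t=0$ we have $\theta=\theta_0$ and $\psi=2\theta_0$, where $0<\theta_0<\frac{\pi}{4s+6}$.
\end{lemma}
\begin{proof}
The products $P=BAB^sAB$ and $Q=ABAB^{s-1}ABA$ are palindromes in symmetric matrices. So they are symmetric, and their off-diagonal entries are real. Hence $P=Q$ at any common zero of the real functions
$$F_1=\arg\frac{P_{11}}{Q_{11}},\qquad F_2=\frac{Q_{12}-P_{12}}{2t}.$$
We take the branch of the argument near $0$. Both functions are analytic near any point with $t=0$ and $\psi=2\theta$, because $P$ and $Q$ are diagonal at $t=0$.

To first order in $t$, each occurrence of $A$ in a word contributes $te^{i(\varphi-\chi)}$ to the upper right entry. Here $R(\varphi)$ and $R(\chi)$ are the values at $t=0$ of the subwords before and after it. So at $t=0$,
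$$F_1=\psi-2\theta,\qquad F_2=\cos(3\theta+(s+1)\psi)+\cos(\theta+(s-1)\psi)-\cos(\theta+s\psi).$$
On the line $\psi=2\theta$, the second function becomes
$$F(\theta)=\cos((2s-1)\theta)-2\sin((2s+3)\theta)\sin2\theta.$$
Let $\theta_1=\frac{\pi}{4s+6}$. All three angles in this formula lie in $(0,\frac\pi2]$ when $0<\theta\le\theta_1$, so $F'<0$ there. Also $F(0)=1$ and $F(\theta_1)=\sin4\theta_1-2\sin2\theta_1<0$. Thus $F$ has a zero $\theta_0\in(0,\theta_1)$. At $(\theta_0,2\theta_0,0)$, the Jacobian determinant of $(F_1,F_2)$ with respect to $(\theta,\psi)$ is $-F'(\theta_0)\ne0$. The implicit function theorem completes the proof.
\end{proof}

\subsection{The angle of the longitude}

The conjugates of the matrices $R(\varphi)$ with $0<\varphi<\pi$ form an open set $E\subset \mathrm{SU}(1,1)$, given by $|\operatorname{Re}\xi|<1$ and $\operatorname{Im}\xi>0$. For $X\in E$ conjugate to $R(\varphi)$ with $0<\varphi<\pi$, write $\angle X=\varphi$. The centralizer of such an $X$ is a circle.

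We need a standard inequality. If $X,Y,XY\in E$ and $\angle X+\angle Y<\pi$, then
\begin{equation}\label{angles}
\angle(XY)\ge\angle X+\angle Y,
\end{equation}
with equality only if $X$ and $Y$ commute. To see this, conjugate so that $X=R(\varphi)$. If $Y$ has angle $\chi$ and upper right entry $\eta$, then
$$\cos\angle(XY)=\cos\varphi\cos\chi-\sin\varphi\sqrt{\sin^2\chi+|\eta|^2}\le\cos(\varphi+\chi),$$
and equality forces $\eta=0$.

The homomorphism $\rho_0$ sends every arc label to $R(\theta_0)$. The word $UV$ has $2s+6$ letters, and $(2s+6)\theta_0<\pi$. So we may shrink $\delta$ until, for every $t\in[0,\delta]$, the matrix $B$ lies in $E$ and \eqref{angles} applies at each step of multiplying out $\rho_t(UV)$ from the left. Define continuous functions
$$\mu(t)=\angle\rho_t(a),\qquad \lambda(t)=\angle\rho_t(UV)-(2s+6)\mu(t).$$

\begin{lemma}\label{moves}
We have $\lambda(0)=0$, and $\lambda(t)>0$ for $0<t\le\delta$.
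\end{lemma}
\begin{proof}
The first claim is clear. Every letter of $UV$ has angle $\mu(t)$, so \eqref{angles} gives $\lambda(t)\ge0$. If equality holds, then each partial product commutes with the next letter, so the images of all the letters lie in one circle subgroup. The letters include $a$, $y_0$ and $y_1$, so $A$ commutes with $B=\rho_t(y_0y_1)$. This forces $t=0$.
\end{proof}

\subsection{Passing to the surgeries}

The universal covering group $H$ of $\mathrm{SU}(1,1)$ acts faithfully on $\mathbb{R}$ by increasing homeomorphisms, so it is left-orderable. Let $\widetilde R(\varphi)$ be the one-parameter subgroup of $H$ lifting $R(\varphi)$. It is the full preimage of the diagonal circle, and $\widetilde R(\pi)$ is central.

Lift $A$ and $B$ continuously in $t$, starting from $\widetilde R(\theta_0)$ and $\widetilde R(2\theta_0)$. The lifts satisfy the relation in \eqref{presentation} at $t=0$, and hence for all $t$. So they define homomorphisms $\widetilde\rho_t\colon G\to H$. After conjugating by a path starting at the identity, we may assume $\widetilde\rho_t(a)=\widetilde R(\mu(t))$. Since $L$ commutes with $a$, continuity and \eqref{longitude} give $\widetilde\rho_t(L)=\widetilde R(\lambda(t))$.

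By Lemma \ref{moves}, the number $\varepsilon=\min\{1,\lambda(\delta)/2\pi\}$ is positive. Suppose $0<|\frac pq|<\varepsilon$. The values of $\mu+\frac qp\lambda$ at $0$ and at $\delta$ differ by more than $\pi$, so
$$\mu(t)+\tfrac qp\lambda(t)=n\pi$$
for some $t\in[0,\delta]$ and some integer $n$. Multiply $\widetilde\rho_t$ by the central character of $G$ that sends $a$ to $\widetilde R(-n\pi)$. This character is trivial on $L$, so the resulting homomorphism kills $a^pL^q$. It does not kill $a$, because $0<\mu(t)<\pi$. Thus $G(p,q)$ has a nontrivial homomorphism to $H$. For $p=0$, the group $G(0,1)$ maps onto $\mathbb{Z}$.

Surgery on a nontrivial knot in $S^3$ is irreducible if the slope is not an integer \cite{GL} or is zero \cite{Gabai}. This covers all slopes with $|\frac pq|<1$. Finally, by \cite[Theorem 1.1]{BRW}, the fundamental group of a closed, connected, orientable, irreducible $3$-manifold is left-orderable if it has a nontrivial homomorphism to a left-orderable group. Theorem \ref{companion} follows.

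\end{document}
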